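\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Right-Angled Artin Groups in $2V$]{A Short Proof that Right-Angled Artin Groups Embed into $2V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that every right-angled Artin group embeds into the Brin-Thompson group~$2V$. Each generator is sent to a product of two involutions, all defined by one prefix-replacement rule, and for each nontrivial element we write down a point that it moves.
\end{abstract}

\maketitle

\section{Introduction}

The \newword{Brin-Thompson group} $nV$, introduced in~\cite{Brin}, consists of the homeomorphisms of a product of $n$ Cantor sets that are piecewise given by replacing prefixes. The \newword{right-angled Artin group} $A_\Gamma$ of a simple graph $\Gamma$ is generated by the vertices of~$\Gamma$, subject to the relations that adjacent vertices commute.

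Belk, Bleak and Matucci~\cite{BBM} proved that, for finite~$\Gamma$, the group $A_\Gamma$ embeds into some~$nV$. Their value of $n$ is the number of vertices plus the number of non-edges of~$\Gamma$, and Kato~\cite{Kato} lowered it to the number of non-edges. Both proofs obtain injectivity by quoting a ping-pong lemma for right-angled Artin groups. Salo~\cite{Salo} then showed that $n=2$ always suffices. He deduces this from a more general theorem on graph products in the topological full group of a full shift, proved by simulating actions on ``conveyor belts'' that are marked out by unbordered words and joined at shared cells.

The purpose of this note is to give a simpler proof of the result in its strongest form.

\begin{theorem}\label{thm:main}
For every finite simple graph\/~$\Gamma$, the group $A_\Gamma$ embeds into~$2V$, and hence into $nV$ for all $n\geq 2$.
\end{theorem}

The dimension is best possible, since $\Z^2*\Z$ does not embed into $V=1V$~\cite{BlSa}. The entire construction is the rule
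\[
(ax,\;bcy)\;\longleftrightarrow\;(bax,\;cy),
\]
which passes a letter $b$ from one coordinate to the other when its neighbors $a$ and $c$ are suitable. The proof uses no ping-pong lemma, normal form theorem or conveyor belts, and it quotes no earlier result.

The embedding in~\cite{BBM} has one feature that Theorem~\ref{thm:main} does not record. Following Bleak and Salazar-D\'iaz~\cite{BlSa}, call an embedding $G\to nV$ \newword{demonstrative} if some nonempty open set is moved off itself by every nontrivial element of~$G$. A second family of involutions recovers this feature just as briefly, in the original dimension.

\begin{theorem}\label{thm:demo}
Let\/ $\Gamma$ be a nonempty finite simple graph, and let $n$ be its number of vertices plus its number of non-edges. Then $A_\Gamma$ embeds demonstratively into~$nV$, and the restricted wreath product $nV\wr A_\Gamma$ embeds into~$nV$.
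\end{theorem}

The proof of Theorem~\ref{thm:main} does not depend on Theorem~\ref{thm:demo}.

\begin{remark}
Both theorems are known, and only the proofs are offered as new. They draw on the following ideas.
\begin{enumerate}
\item Salo's proof~\cite{Salo} is the closest to ours. It too gives commuting generators disjoint supports, and moves a head along a tape built from a greedily chosen subsequence of a word. Baik, Kim and Koberda~\cite{BKK} used such chains earlier for actions on the line.\smallskip
\item Involutions that move a head across an edge with a given label are a standard way of making free products of groups of order two act; see Elek and Monod~\cite{ElMo}. What we add is a condition on the two neighboring labels, which forces the required commutation relations.\smallskip
\item Writing each Artin generator as a product of two involutions is familiar from the embeddings into right-angled Coxeter groups in~\cite{DaJa,HsWi}. We do not assume that those maps are injective.\smallskip
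\item In the proof of Theorem~\ref{thm:demo}, the indexing of the coordinates and the maps $F_a$ are adapted from~\cite{BBM}, and the bookkeeping resembles the pilings of Crisp, Godelle and Wiest~\cite{CGW}.
\end{enumerate}
\end{remark}

\section{Right-Angled Artin Groups}

Fix a finite simple graph~$\Gamma$. A \newword{letter} is a standard generator of $A_\Gamma$ or the inverse of one, and $\bar a$ denotes the letter inverse to~$a$. Two letters are \newword{adjacent} if their vertices are joined by an edge. Since $\Gamma$ has no loops, $a$ is adjacent to neither $a$ nor~$\bar a$.

We need two immediate consequences of the presentation of~$A_\Gamma$.
\begin{enumerate}
\item[(A)] Suppose we are given an involution $t_a$ in some group for each letter~$a$, and that $t_a$ and $t_b$ commute whenever $a$ and $b$ are adjacent. Then $a\mapsto t_at_{\bar a}$ defines a homomorphism on~$A_\Gamma$. Indeed, $t_{\bar a}t_a$ is the inverse of $t_at_{\bar a}$, and if $a$ and $b$ are adjacent then each of $t_a,t_{\bar a}$ commutes with each of $t_b,t_{\bar b}$.\smallskip
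\item[(B)] A shortest word for an element of $A_\Gamma$ has no subword $b\,u\,\bar b$ in which $u$ is a (possibly empty) word of letters adjacent to~$b$. Such a subword could be replaced by~$u$.
\end{enumerate}

\section{The Groups $nV$}

Let $C=\{0,1\}^\omega$. Finite binary strings $\alpha_1,\ldots,\alpha_n$ determine a \newword{subcube} $\alpha_1C\times\cdots\times\alpha_nC$ of~$C^n$. The \newword{canonical map} from one subcube to another is
\[
(\alpha_1x_1,\ldots,\alpha_nx_n)\;\mapsto\;(\beta_1x_1,\ldots,\beta_nx_n).
\]
A bijection of $C^n$ belongs to $\boldsymbol{nV}$ if it is canonical on each piece of some partition of $C^n$ into finitely many subcubes. We let $nV$ act on the right. Ignoring extra coordinates embeds $2V$ into $nV$ for $n\geq 2$.

Given pairwise disjoint subcubes $D_1,D_1',\ldots,D_k,D_k'$, we can exchange each $D_i$ with $D_i'$ canonically and fix all other points. We call such an involution a \newword{swap}. It belongs to~$nV$, because the set of other points is also a finite disjoint union of subcubes.

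\section{Embedding Right-Angled Artin Groups into $2V$}\label{sec:main}

We now prove Theorem~\ref{thm:main}. A \newword{symbol} is either a letter or an extra blank~$\#$, which is adjacent to nothing. Two symbols \newword{clash} if they are distinct and not adjacent. We identify the symbols with distinct binary strings of one common length, so that infinite sequences of symbols are points of~$C$.

For each letter~$b$, let $t_b\in 2V$ be the swap
\begin{equation}\label{eq:rule}
(ax,\;bcy)\;\longleftrightarrow\;(bax,\;cy)
\qquad\text{for all symbols $a,c$ that clash with $b$,}
\end{equation}
where $x,y\in C$. The subcubes $aC\times bcC$ and $baC\times cC$ involved here are pairwise disjoint: the two kinds are separated because $c\neq b$, and within each kind different pairs $(a,c)$ give disjoint subcubes.

It helps to picture a point of $C^2$ as a tape with a head~$|$, the first coordinate being read leftward from the head and the second rightward. Then \eqref{eq:rule} reads $a\,|\,bc\leftrightarrow ab\,|\,c$, so the head steps over $b$ provided that both neighbors of $b$ clash with it.

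\begin{proposition}\label{prop:disjoint}
If the letters $b$ and $d$ are adjacent, then no point is moved by both $t_b$ and~$t_d$. In particular, $t_b$ and $t_d$ commute.
\end{proposition}
\begin{proof}
If $t_b$ moves a point, then one of its coordinates begins with $b$ and the other begins with a symbol that clashes with~$b$. Neither of these symbols is~$d$, so $t_d$ fixes the point.
\end{proof}

By~(A), there is a homomorphism $\Phi\colon A_\Gamma\to 2V$ with $\Phi(b)=t_bt_{\bar b}$ for every letter~$b$.

\begin{proposition}\label{prop:injective}
If $g\neq 1$, then $\Phi(g)$ moves some point.
\end{proposition}
\begin{proof}
Take a shortest word for~$g$. Reading from the left, cut it up as
\[
b_1u_1\;b_2u_2\;\cdots\;b_ku_k\qquad(k\geq 1),
\]
where $b_j$ is a letter and $u_j$ is the longest (possibly empty) run of letters adjacent to $b_j$ that follows it. Then $b_{j+1}$ is not adjacent to~$b_j$, and $b_{j+1}\neq\bar b_j$ by~(B). Hence any two consecutive symbols of
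\[
\#\;\,b_1\bar b_1\;\,b_2\bar b_2\;\cdots\;b_k\bar b_k\;\,\#
\]
clash. For $0\leq j\leq k$, placing the head after the first $j$ pairs gives the point
\[
p_j=\bigl(\bar b_jb_j\cdots\bar b_1b_1\#\#\cdots,\;\;b_{j+1}\bar b_{j+1}\cdots b_k\bar b_k\#\#\cdots\bigr).
\]

Starting from $p_{j-1}$, the swap $t_{b_j}$ steps the head over~$b_j$, and then $t_{\bar b_j}$ steps it over~$\bar b_j$. Thus $\Phi(b_j)$ sends $p_{j-1}$ to~$p_j$. The point $p_j$ is moved by $t_{\bar b_j}$, which steps the head back. By Proposition~\ref{prop:disjoint} it is therefore fixed by $t_d$ for every letter $d$ adjacent to~$b_j$, and so it is fixed by~$\Phi(u_j)$.

It follows that $\Phi(g)$ sends $p_0$ to~$p_k$. These points differ, since their second coordinates begin with $b_1$ and $\#$ respectively.
\end{proof}

So $\Phi$ is injective, and Theorem~\ref{thm:main} is proved.

\begin{remark}
Salo's theorem also covers countably infinite graphs, and so does this proof after a change of coding. List the symbols, starting with~$\#$, and identify the $i$th one with the string $1^i0$. If $b=1^i0$, let $a$ and $c$ in \eqref{eq:rule} range over the finite set $N_b$ consisting of the string $1^{i+1}$ and the earlier symbols that clash with~$b$. No string in $N_b\cup\{b\}$ is a prefix of another, so $t_b$ is a swap. The proof of Proposition~\ref{prop:disjoint} works if we take $d$ to be the earlier of the two letters. Every symbol that clashes with $b$ has a prefix in~$N_b$, so $t_b$ still makes all the moves used in Proposition~\ref{prop:injective}.
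\end{remark}

\section{Demonstrative Embeddings}

It remains to prove Theorem~\ref{thm:demo}. We keep the coding of symbols by strings of equal length. Index the coordinates of $C^n$ by the sets $\{v,w\}$ of non-adjacent vertices, allowing $v=w$. A letter \newword{owns} the coordinates whose index contains its vertex, so two letters own a common coordinate exactly when they are not adjacent.

For a letter~$a$, let $F_a\colon C^n\to C^n$ prepend $a$ to each coordinate that $a$ owns, and let the subcube $S_a$ be its image. Let $s_a$ exchange each point $x\notin S_a$ with $F_a(x)\in S_a$ and fix all other points. This is a swap, because $C^n-S_a$ is a finite disjoint union of subcubes. It reads and changes only the coordinates owned by~$a$, so $s_a$ and $s_b$ commute when $a$ and $b$ are adjacent. By~(A), there is a homomorphism $\Psi\colon A_\Gamma\to nV$ with $\Psi(a)=s_as_{\bar a}$.

Since $S_a$ and $S_{\bar a}$ are disjoint, $\Psi(a)$ acts on any point outside $S_a$ by prepending $\bar aa$ to each coordinate owned by~$a$. In this case we say that $a$ \newword{pushes}. Let $U$ be the subcube of points whose coordinates all begin with~$\#$.

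\begin{proposition}\label{prop:wander}
If $g\neq 1$, then $\Psi(g)$ moves $U$ off itself.
\end{proposition}
\begin{proof}
Let $a_1\cdots a_m$ be a shortest word for~$g$, and apply its letters in turn to a point of~$U$. We claim that every letter pushes. Suppose that $a_1,\ldots,a_{i-1}$ have pushed. If all of them are adjacent to~$a_i$, then the coordinates owned by $a_i$ still begin with~$\#$. Otherwise, let $a_j$ be the last of them not adjacent to~$a_i$. A coordinate owned by both $a_j$ and $a_i$ has not changed since $a_j$ pushed, so it begins with~$\bar a_j$, and $\bar a_j\neq a_i$ by~(B). In either case the current point lies outside~$S_{a_i}$, so $a_i$ pushes.

At the end, the coordinates owned by $a_m$ begin with~$\bar a_m$, so the resulting point is not in~$U$.
\end{proof}

Thus $\Psi$ is a demonstrative embedding. The wreath product now arises as in~\cite{BlSa}. Conjugating by the canonical map $C^n\to U$ gives a copy $K$ of $nV$ supported on~$U$. Its conjugates by the elements $\Psi(g)$ are supported on the pairwise disjoint sets $U\cdot\Psi(g)$, so they generate their direct sum. This sum preserves~$U$, and hence meets $\Psi(A_\Gamma)$ trivially. Therefore $\langle K,\Psi(A_\Gamma)\rangle\cong nV\wr A_\Gamma$, which completes the proof of Theorem~\ref{thm:demo}.

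\begin{thebibliography}{99}

\bibitem{BKK}
H.~Baik, S.~Kim and T.~Koberda, \emph{Right-angled Artin groups in the $C^\infty$ diffeomorphism group of the real line}, Israel J. Math. \textbf{213} (2016); arXiv:1404.5559.

\bibitem{BBM}
J.~Belk, C.~Bleak and F.~Matucci, \emph{Embedding right-angled Artin groups into Brin-Thompson groups}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020); arXiv:1602.08635.

\bibitem{BlSa}
C.~Bleak and O.~Salazar-D\'iaz, \emph{Free products in R.~Thompson's group~$V$}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5967--5997.

\bibitem{Brin}
M.~G.~Brin, \emph{Higher dimensional Thompson groups}, Geom. Dedicata \textbf{108} (2004), 163--192.

\bibitem{CGW}
J.~Crisp, E.~Godelle and B.~Wiest, \emph{The conjugacy problem in right-angled Artin groups and their subgroups}, arXiv:0802.1771.

\bibitem{DaJa}
M.~W.~Davis and T.~Januszkiewicz, \emph{Right-angled Artin groups are commensurable with right-angled Coxeter groups}, J. Pure Appl. Algebra \textbf{153} (2000), 229--235.

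\bibitem{ElMo}
G.~Elek and N.~Monod, \emph{On the topological full group of a minimal Cantor $\mathbf{Z}^2$-system}, Proc. Amer. Math. Soc. \textbf{141} (2013); arXiv:1201.0257.

\bibitem{HsWi}
T.~Hsu and D.~T.~Wise, \emph{On linear and residual properties of graph products}, Michigan Math. J. \textbf{46} (1999), 251--259.

\bibitem{Kato}
M.~Kato, \emph{Embeddings of right-angled Artin groups into higher dimensional Thompson groups}, J. Algebra Appl. \textbf{17} (2018); arXiv:1611.06032.

\bibitem{Salo}
V.~Salo, \emph{Graph and wreath products in topological full groups of full shifts}, arXiv:2103.06663.

\end{thebibliography}

\end{document}
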